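\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\0}{{\bf 0}}
\newcommand{\1}{{\bf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist[enumerate,1]{label={\upshape\arabic*.}}
\setlist[enumerate,2]{label={\textup{(}\alph*\textup{)}}}

\title{Miyamoto groups and full automorphism groups\\ of code algebras}
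\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castillo-Ramirez and M\textsuperscript{c}Inroy found the Miyamoto groups of the $\mathbb{Z}_2$-graded code algebras generated by small idempotents of weight at most two, and gave an upper bound for larger weights. We identify the group exactly: it is the quotient of the code by the radical of an alternating form. We also determine the full automorphism group of every non-degenerate code algebra with constant parameter $a$, in any characteristic other than two, whose code has dimension at least four. It is the stabiliser of the standard torus, except for a single algebra on each first order Reed--Muller code, which admits a triality. As a consequence, a projective code is determined by its algebra, even when no axes are given.

\medskip
\textbf{MSC classes:} 17A36, 17D99, 20B25, 94B05.
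\end{abstract}

\section{Introduction}

Code algebras are commutative nonassociative algebras built from binary linear codes. Castillo-Ramirez, M\textsuperscript{c}Inroy and Rehren \cite{CMR} defined them in order to capture part of the structure of code vertex operator algebras (VOAs). Many of them are generated by \emph{axes}, which are idempotents whose eigenvectors multiply according to a fusion law. A grading of that law attaches automorphisms to each axis, and the group they generate is the \emph{Miyamoto group}.

The algebra $A_C(\Lambda)$ of a code $C \subseteq \F_2^n$ has a \emph{special basis}, made up of orthogonal idempotents $t_1, \dots, t_n$ and one element $e^\alpha$ for each codeword $\alpha \neq \0, \1$. The span $T$ of the $t_i$ is the \emph{standard torus}. Multiplication depends on a family $\Lambda$ of parameters $a_{i,\alpha}$, $b_{\alpha,\beta}$ and $c_{i,\alpha}$ (see Definition \ref{codealg}).

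Suppose that $C$ is projective and is spanned by a set $S$ of codewords of equal weight. Under a list of conditions called the Axis Hypothesis, each $\alpha \in S$ gives two axes $e_{\alpha,\pm}$, the \emph{small idempotents}, and these generate the algebra. Castillo-Ramirez and M\textsuperscript{c}Inroy \cite{CM19} divide the $\mathbb{Z}_2$-graded examples into the following cases.
\begin{enumerate}
\item $|\alpha| = 1$ and either (a) $C = \F_2^2$ and $a = -1$, or (b) $C = \F_2^3$.
\item $|\alpha| = 2$ and $C$ is a direct sum of even weight codes.
\item $|\alpha| > 2$ and the restriction of $C$ to $\supp(\alpha)$ has a subcode of index two which contains the all ones word and is a union of weight sets.
\end{enumerate}
In \cite{CM20}, they show that the code can be recovered from the algebra together with its small idempotents, and they compute the Miyamoto group in cases (1) and (2). In case (3), they prove that it is elementary abelian of order at most $2^{|S|}$. We strengthen both results, and we determine the whole automorphism group.

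Most of our work needs only the \emph{Toral Hypothesis}: the characteristic is not two, the algebra is non-degenerate, and the $a_{i,\alpha}$ have a common value $a$. This is much weaker than the Axis Hypothesis, as it leaves $C$ and the non-zero parameters $b_{\alpha,\beta}$ and $c_{i,\alpha}$ arbitrary. Two kinds of exception appear. A code is \emph{thin} if it has a word $\alpha \neq \0, \1$ of weight at most two whose support meets that of every codeword other than $\0$ and $\alpha + \1$. Thin codes have dimension at most three, and only four of them are projective. A \emph{Reed--Muller algebra} is a code algebra on the first order Reed--Muller code $\RM(1,m)$, $m \geq 3$, whose parameters become constant and equal to $(a,b,c) = (2^{1-m}, \frac{1}{2}, 1)$ after rescaling the $e^\alpha$.

Our first result recovers the code without using any axes.

\begin{maintheorem}\label{mainrecover}
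Let $A_C(\Lambda)$ and $A_{C'}(\Lambda')$ be isomorphic algebras satisfying the Toral Hypothesis. If both codes are projective, or if neither is thin, then $C$ and $C'$ are permutation equivalent. If neither is thin and $A_C(\Lambda)$ is not a Reed--Muller algebra, then every isomorphism maps the special basis to the special basis, up to scaling the $e^\alpha$.
\end{maintheorem}

The second replaces the bound in case (3) by an exact answer. The same formula covers cases (1b) and (2).

\begin{maintheorem}\label{mainmiy}
Let $C = \la S \ra$ be a projective code of dimension $k$ and let $A_C(\Lambda)$ satisfy the Axis Hypothesis, with a $\mathbb{Z}_2$-grading as in case \textup{(1b)}, \textup{(2)} or \textup{(3)}. There is an alternating bilinear form $B$ on $C$ such that the Miyamoto involution of $e_{\alpha,\pm}$ multiplies $e^\beta$ by $(-1)^{B(\alpha,\beta)}$, and the Miyamoto group is
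\[
G \cong C/\Rad(B) \cong 2^{2r}, \qquad 2 \leq 2r \leq k.
\]
Here $2r$ is the rank over $\F_2$ of the $S \times S$ matrix whose $(\alpha,\beta)$ entry is $1$ exactly when $\beta \neq \alpha, \alpha+\1$ and the weight partition $(|\alpha \cap \beta|, |\alpha| - |\alpha \cap \beta|)$ is graded negatively. In case \textup{(3)}, every $r \geq 1$ occurs, and $r = \lfloor k/2 \rfloor$ occurs for every $k \geq 4$.
\end{maintheorem}

In fact, when $|\alpha| > 2$ we find the Miyamoto group for a grading by any abelian group (Theorem \ref{anygrading}).

For the third result, let $\Aut(C,\Lambda)$ be the group of those automorphisms of $C$ which preserve $\Lambda$ up to rescaling the $e^\alpha$ (see Section \ref{sec:full}).

\begin{maintheorem}\label{mainaut}
Let $A = A_C(\Lambda)$ satisfy the Toral Hypothesis, where $C$ has dimension $k$. Suppose that $C$ is not thin, or that $a \neq 1, -1, \frac{1}{2}$. Then
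\[
\Aut(A) = \begin{cases}
2^{2m}{:}(S_3 \times \GL_m(2)) & \mbox{if $A$ is a Reed--Muller algebra on $\RM(1,m)$,}\\
2^k.\Aut(C,\Lambda) & \mbox{otherwise.}
\end{cases}
\]
In the second case, every automorphism preserves the standard torus.
\end{maintheorem}

Every thin code is a genuine exception for suitable parameters, and its automorphism group can be infinite (Proposition \ref{thinexamples}). We do not list the groups for thin codes with $a \in \{1,-1,\frac{1}{2}\}$; for projective codes, these algebras have dimension at most ten. Nor do we treat non-constant $a_{i,\alpha}$.

A subgroup $2^k{:}\Aut(C)$ was found in \cite[Theorem 2]{CMR} for $\Aut(C)$-invariant parameters. The Reed--Muller algebra with $m=3$ is the Hamming code example of \cite{CMR}. Its triality is well known from the Hamming code VOA, whose automorphism group $2^6{:}(S_3 \times \GL_3(2))$ was determined by Matsuo and Matsuo \cite{MM}. The problem of finding the full automorphism group of an axial algebra is studied in \cite{GMMS}, where the group is shown to be finite in finite dimension if $\frac{1}{2}$ is not in the fusion law. Our proof treats the $t_i$ as axes of Jordan type. It uses a calculation of Hall, Rehren and Shpectorov \cite{HRS} on pairs of such axes and, for $a = \frac{1}{2}$, an identity from the theory of solid subalgebras \cite{GSS, Desmet, Segev}. We reprove both, since we allow $a = 1$ and do not assume a Frobenius form.

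The paper is arranged as follows. Section \ref{sec:background} collects what we need on axes, codes and code algebras. In Section \ref{sec:torus}, we find the algebras whose standard torus is moved by an automorphism and deduce Theorem \ref{mainrecover}. Theorems \ref{mainmiy} and \ref{mainaut} are proved in Section \ref{sec:auts}.

\section{Background}\label{sec:background}

Throughout, $\F$ is a field of characteristic not two, algebras are commutative and maps act on the left. We write $\ad_x$ for multiplication by $x$.

\subsection{Axial algebras}

We follow the conventions of \cite{CM20}. A \emph{fusion law} is a set $\mathcal{F}$ of labels with a symmetric map $\star \colon \mathcal{F} \times \mathcal{F} \to 2^{\mathcal{F}}$. An \emph{axis} is an idempotent $e$ of an algebra $A$ together with a decomposition $A = \bigoplus_{f \in \mathcal{F}} A_f$ into \emph{parts}, such that $\ad_e$ is a scalar on each part and $A_f A_g \subseteq \bigoplus_{h \in f \star g} A_h$. Different parts may share an eigenvalue.

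A \emph{grading} by a finite abelian group $\Gamma$ is a map $\deg \colon \mathcal{F} \to \Gamma$ with $\deg(h) = \deg(f)\deg(g)$ whenever $h \in f \star g$. For each character $\psi \colon \Gamma \to \F^\times$, multiplying $A_f$ by $\psi(\deg f)$ defines the \emph{Miyamoto automorphism} $\tau_e(\psi)$. The \emph{Miyamoto group} of a set $X$ of axes is generated by all the $\tau_e(\psi)$ with $e \in X$.

\begin{definition}
Let $\eta \in \F^\times$. A non-zero idempotent $x$ is a \emph{Jordan axis of type $\eta$} if $A = \la x \ra \oplus A_0(x) \oplus A_\eta(x)$, where $\ad_x$ acts as $0$ on $A_0 = A_0(x)$ and as $\eta$ on $A_\eta = A_\eta(x)$, and
\[
A_0 A_0 \subseteq A_0, \qquad A_0 A_\eta \subseteq A_\eta, \qquad A_\eta A_\eta \subseteq \la x \ra \oplus A_0.
\]
\end{definition}

Note that $\eta = 1$ is allowed. Let $\phi_x(y)$ be the coefficient of $x$ when $y$ is written in this decomposition. The Miyamoto involution $\tau_x$, which negates $A_\eta$ and fixes the other two parts, is given by
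\begin{equation}\label{tau}
\tau_x y = y - \tfrac{2}{\eta}\big(xy - \phi_x(y)x\big).
\end{equation}

\begin{lemma}\label{jordan}
Let $x$ be a Jordan axis of type $\eta$.
\begin{enumerate}
\item The parts are determined by $x$ and $\eta$. So $\tau_{gx} = g\tau_x g^{-1}$ and $\phi_{gx} = \phi_x g^{-1}$ for every isomorphism $g$.
\item \textup{(Seress's Lemma)} If $\tau_x z = z$, then $\ad_x$ and $\ad_z$ commute.
\item If $\eta = \frac{1}{2}$, then for all $y, z \in A$,
\begin{equation}\label{half}
x(yz) - (xy)z - y(xz) + 4(xy)(xz) = \phi_x(y)\,xz + \phi_x(z)\,xy + \phi_x(yz)\,x.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is clear unless $\eta = 1$. In that case, let $y = rx + u$, with $u \in A_\eta$, lie in a second choice $A_\eta'$. Both $y^2$ and $u^2$ are in $\la x \ra \oplus A_0$, so $2ru = 0$. As $x \notin A_\eta'$, we get $r = 0$.

For the second, we may take $z \in A_0$, and then $\ad_z$ preserves each part. For the third, expand $\tau_x(yz) = (\tau_x y)(\tau_x z)$ by (\ref{tau}) and use $x(xy) = \frac{1}{2}xy + \frac{1}{2}\phi_x(y)x$.
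\end{proof}

\subsection{Codes}

Let $C \subseteq \F_2^n$ be a linear code and put $[n] = \{1, \dots, n\}$. We always assume that $C$ has full support and that $C^* := C \setminus \{\0, \1\}$ is non-empty, so $C^*$ spans $C$. We write $|\alpha|$ for the weight of $\alpha$, $\alpha \cap \beta$ for $\supp(\alpha) \cap \supp(\beta)$ and $\alpha^c$ for $\alpha + \1$. Any mention of $\alpha^c$ is to be ignored when $\1 \notin C$. The code is \emph{projective} if its $n$ coordinate functions are distinct.

We denote the even weight code of length $n$ by $E_n$. The code $\RM(1,m)$ consists of the affine functions on $\F_2^m$. It has length $2^m$ and dimension $m+1$, its non-constant words have weight $2^{m-1}$, and its automorphism group is $2^m{:}\GL_m(2)$. Note that $\RM(1,1) = \F_2^2$ and $\RM(1,2) = E_4$.

If $\alpha$ shows that $C$ is thin, then restriction to $\supp(\alpha)$ has kernel inside $\{\0, \alpha^c\}$. So either $|C| = 4$, or $|C| = 8$ and $\1 \in C$. It follows that the thin projective codes are exactly $\F_2^2$, $E_3$, $\F_2^3$ and $E_4$.

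\subsection{Code algebras}

\begin{definition}[\cite{CMR}]\label{codealg}
The \emph{code algebra} $A = A_C(\Lambda)$ has basis $\{t_i : i \in [n]\} \cup \{e^\alpha : \alpha \in C^*\}$ and products
\begin{align*}
t_i t_j &= \delta_{i,j} t_i, & t_i e^\alpha &= a_{i,\alpha} e^\alpha \mbox{ if } \alpha_i = 1, & t_i e^\alpha &= 0 \mbox{ if } \alpha_i = 0,\\
(e^\alpha)^2 &= \textstyle\sum_{i \in \supp(\alpha)} c_{i,\alpha} t_i, & e^\alpha e^\beta &= b_{\alpha,\beta} e^{\alpha+\beta} \mbox{ if } \beta \neq \alpha, \alpha^c, & e^\alpha e^{\alpha^c} &= 0.
\end{align*}
It is \emph{non-degenerate} if none of these parameters is zero.
\end{definition}

We set $t_\alpha = \sum_{i \in \supp(\alpha)} t_i$ and $t = t_{\1}$. The following is in force from now on.

\begin{hypothesis}[Toral Hypothesis]
The algebra $A$ is non-degenerate and $a_{i,\alpha} = a$ for all $\alpha \in C^*$ and $i \in \supp(\alpha)$.
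\end{hypothesis}

The group $\hat{C} = \mathrm{Hom}(C, \{\pm 1\})$ acts faithfully on $A$, with $\chi$ fixing each $t_i$ and sending $e^\alpha$ to $\chi(\alpha)e^\alpha$. Its eigenspaces are $T$ and the lines $\la e^\alpha \ra$. Each $t_i$ is a Jordan axis of type $a$, with $A_a(t_i) = \la e^\alpha : \alpha_i = 1 \ra$. Its Miyamoto involution $\tau_i$ is the character $\alpha \mapsto (-1)^{\alpha_i}$, and these generate $\hat{C}$. Since half of the codewords have $\alpha_i = 1$, the rank of $\ad_{t_i}$ is independent of $i$.

The remainder of this section is needed only for Theorem \ref{mainmiy}. Let $C$ be projective and spanned by $S \subseteq C^*$. For $\alpha \in S$ and $\beta \in C^* \setminus \{\alpha, \alpha^c\}$, the \emph{weight partition} $p_\alpha(\beta)$ is the unordered pair $(|\alpha \cap \beta|, |\alpha| - |\alpha \cap \beta|)$.

\begin{hypothesis}[Axis Hypothesis \cite{CM20}]
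The words $\alpha \in S$ all have the same weight, which is non-zero in $\F$, and the same set $P$ of weight partitions. The parameters $b_{\alpha,\beta}$ and $b_{\alpha^c,\beta}$ depend only on $p_\alpha(\beta)$, the parameter $c_{i,\beta} = c_\beta$ is independent of $i$, and $a \neq \frac{1}{2|\alpha|}, \frac{1}{3|\alpha|}$. With $\lambda = \frac{1}{2a|\alpha|}$, there is $\mu_\alpha \in \F$ such that $\mu_\alpha^2 c_\alpha = \lambda - \lambda^2$, and each equation
\[
\theta^2 + \frac{|\alpha| - 2|\alpha \cap \beta|}{2 \mu_\alpha b_{\alpha,\beta} |\alpha|}\,\theta - 1 = 0
\]
has two distinct roots $\theta_\beta^\pm \in \F$.
\end{hypothesis}

The small idempotents are $e_{\alpha,\pm} = \lambda t_\alpha \pm \mu_\alpha e^\alpha$, and $X$ denotes the set of all of them for $\alpha \in S$. By \cite[Proposition 3.5 and Theorems 4.1 and 5.1]{CM19}, they are axes for a common fusion law $\mathcal{F}$ with labels $1$, $0$, $\lambda$, $\lambda - \frac{1}{2}$ and $p^\pm$, $p \in P$. The parts for $e_{\alpha,+}$ are given in Table \ref{parts}, and replacing $\mu_\alpha$ by $-\mu_\alpha$ gives those for $e_{\alpha,-}$.

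\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l}
Part & Spanned by \\ \hline
$1$ & $e_{\alpha,+}$ \\
$0$ & $e^{\alpha^c}$ and the $t_i$ with $i \notin \supp(\alpha)$ \\
$\lambda$ & $t_i - t_j$ with $i,j \in \supp(\alpha)$ \\
$\lambda - \frac{1}{2}$ & $2\mu_\alpha c_\alpha t_\alpha - e^\alpha$ \\
$p^\pm$ & $\theta_\beta^\pm e^\beta + e^{\alpha+\beta}$ with $p_\alpha(\beta) = p$
\end{tabular}
\caption{The parts of a small idempotent}\label{parts}
\end{table}

The $\mathbb{Z}_2$-gradings listed in the introduction are those of \cite[Theorem 6.1]{CM19}. In cases (1b), (2) and (3), the first four labels are positive and some $p^\pm$ is negative. In case (3), $p^\pm$ is positive exactly when the entries of $p$ are weights of the given subcode of index two.

\section{The standard torus}\label{sec:torus}

The special basis is easily read off from $T$, so the question is whether $T$ is determined by the algebra.

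\begin{theorem}\label{torus}
Suppose that some automorphism of $A$ does not preserve $T$. Then either $C$ is thin and $a \in \{1, -1, \frac{1}{2}\}$, or $A$ is a Reed--Muller algebra.
\end{theorem}

The proof occupies the next three subsections. For $x \in A$, write $x = \sum_i x_i t_i + \sum_\alpha x_\alpha e^\alpha$ and set
\[
U(x) = \{\alpha \in C^* : x_\alpha \neq 0\}, \qquad I(x) = \{ i \in [n] : x t_i \neq 0\}, \qquad u_i = \sum_{\alpha_i = 1} x_\alpha e^\alpha.
\]
Thus $\phi_{t_i}(x) = x_i$, $x t_i = x_i t_i + a u_i$ and $\tau_i x = x - 2u_i$. In particular, $I(x)$ is non-empty if $x \neq 0$.

\subsection{Jordan axes outside the torus}

\begin{lemma}\label{normalise}
Let $x \notin T$ be a Jordan axis of any type $\eta$. If $\tau_x T = T$, then $C$ is thin.
\end{lemma}
\begin{proof}
The involution $\tau_x$ permutes the $t_i$, as these are the primitive idempotents of $T \cong \F^n$. By (\ref{tau}), $x t_i - \phi_x(t_i)x \in T$, so $\phi_x(t_i) = a\alpha_i$ for all $i \in [n]$ and $\alpha \in U(x)$. Hence $U(x)$ consists of one word $\alpha$.

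If $i \notin \supp(\alpha)$, then $\tau_x t_i = (1 - 2x_i/\eta)t_i$, so $\tau_x$ fixes $t_i$. If $j \in \supp(\alpha)$, then $x^2 = x$ gives $x_j^2 + c_{j,\alpha}x_\alpha^2 = x_j$, so $x_j \neq 0$. For distinct $i,j \in \supp(\alpha)$, the coefficient of $t_j$ in $\tau_x t_i$ is $2a x_j/\eta \neq 0$. Therefore $|\alpha| \leq 2$.

Suppose that $\gamma \in C^* \setminus \{\alpha^c\}$ is disjoint from $\alpha$. The $t_i$ with $i \in \supp(\alpha)$ annihilate $e^\gamma$ and are permuted by $\tau_x$, so they annihilate $\tau_x e^\gamma$. This is impossible, because $e^{\alpha+\gamma}$ has coefficient $-2x_\alpha b_{\alpha,\gamma}/\eta \neq 0$ in $\tau_x e^\gamma$.
\end{proof}

Let $Y$ be the set of all images of $t_1, \dots, t_n$ under $\Aut(A)$. Its elements are Jordan axes of type $a$ whose adjoints all have the same rank. For $a \neq 1$, the next lemma is essentially in \cite{HRS}.

\begin{lemma}\label{pair}
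Let $x, z \in Y$ be distinct, with $xz \neq 0$. Then $\tau_z x \neq x$ and $\phi_x(z) = \phi_z(x)$. This common value is $\frac{a}{2}$ unless $a = \frac{1}{2}$, and whenever it is $\frac{a}{2}$ we have $\tau_x z = \tau_z x$.
\end{lemma}
\begin{proof}
Put $s = \phi_z(x)$ and $s' = \phi_x(z)$, and write $x = sz + w + u$ with $w \in A_0(z)$ and $u \in A_a(z)$.

Suppose that $u = 0$. From $x^2 = x$, $xz \neq 0$ and $x \neq z$ we get $s = 1$ and $w^2 = w \neq 0$. Then $z$ is a $1$-eigenvector of $\ad_x$ outside $\la x \ra$, so $a = 1$. The idempotent $\tau_x z = (2s'-1)z + 2s'w$ has both coefficients in $\{0,1\}$, so it equals $w$ and $w \in Y$. Now $\ad_z$ and $\ad_w$ are commuting projections whose sum $\ad_x$ is a projection. So their product is zero and their ranks add. As all three ranks are equal and non-zero, this is a contradiction. Thus $u \neq 0$ and $\tau_z x \neq x$.

The $A_a(z)$-component of $x^2 = x$ gives $wu = (\frac{1}{2} - as)u$. Consider
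\[
d := xz - ax - az = \big((1-a)s - a\big)z - aw.
\]
The $A_a(z)$-component of $xd$ is $ud = a(s - a - \frac{1}{2})u$. On the other hand, $d$ is symmetric in $x$ and $z$, so $d \in ((1-a)s' - a)x + A_0(x)$ and $xd = ((1-a)s' - a)x$. Comparing these, and then exchanging $x$ and $z$, we obtain
\[
(1-a)s' = a(s - a + \tfrac{1}{2}), \qquad (1-a)s = a(s' - a + \tfrac{1}{2}).
\]
Subtracting gives $s = s'$, and then $(1-2a)(s - \frac{a}{2}) = 0$. If $s = \frac{a}{2}$, then (\ref{tau}) gives $\tau_x z = x - 2u = \tau_z x$.
\end{proof}

Taking $z = t_i$, we see that $Y \cap T = \{t_1, \dots, t_n\}$. Assume now that some automorphism moves $T$, and \emph{choose $x \in Y \setminus T$ with $|I(x)|$ minimal}. Write $I = I(x)$, $U = U(x)$ and $\sigma = \tau_x$. By Lemma \ref{pair}, $I$ is the union of the supports of the words in $U$, and $\phi_x(t_i) = x_i$ for $i \in I$. For $l \notin I$, we have $x_l = 0$, $\sigma t_l = t_l$ and $\tau_l x = x$. Minimality is used in the following form:
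\begin{equation}\label{minimal}
\mbox{if $z \in Y$ and $I(z) \subsetneq I$, then $z = t_j$ for some $j \in I$.}
\end{equation}

\subsection{$x_i \neq \frac{a}{2}$ for some $i \in I$}

By Lemma \ref{pair}, this can happen only when $a = \frac{1}{2}$. Identity (\ref{peirce}) below is known in the presence of a Frobenius form; see \cite{Segev}, and also \cite{GSS, Desmet}.

\begin{lemma}\label{casehalf}
If $a = \frac{1}{2}$ and $x_i \neq \frac{1}{4}$ for some $i \in I$, then $C$ is thin.
\end{lemma}
\begin{proof}
Write $x = x_i t_i + w + u$, where $w \in A_0(t_i)$ and $u = u_i \neq 0$. By (\ref{tau}),
\[
x' := \sigma t_i = (1-2x_i)^2 t_i + 4x_i w + (4x_i - 2)u \in Y.
\]

First suppose that $x_i = \frac{1}{2}$. Then $x' = 2w$ annihilates $t_i$, and it annihilates $t_l = \sigma t_l$ for $l \notin I$. By (\ref{minimal}), $x' = t_j$ for some $j \neq i$. So $x = \frac{1}{2}(t_i + t_j) + u$, every word in $U$ is supported on $i$, and $\sigma$ swaps $t_i$ and $t_j$. For $l \neq i,j$, the element $\sigma t_l = t_l - 2u_l$ is annihilated by $\sigma t_j = t_i$, which forces $u_l = 0$. Hence $\sigma T = T$ and Lemma \ref{normalise} applies.

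Now suppose that $x_i \neq \frac{1}{2}$, and let $y,z \in A_0(t_i)$. The $A_{1/2}(t_i)$-component of (\ref{half}) reads $\Delta + R = 0$, where
\begin{align*}
\Delta &= u(yz) - (uy)z - y(uz),\\
R &= 4(wy)(uz) + 4(uy)(wz) - \phi_x(y)\,uz - \phi_x(z)\,uy - \phi_x(yz)\,u.
\end{align*}
We apply the same identity to $x'$. This multiplies $w$ by $4x_i$ and $u$ by $4x_i - 2$. Moreover, for $v \in A_0(t_i)$ we have $\phi_{t_i}(v) = \phi_{t_i}(xv) = 0$, so $\phi_{x'}(v) = \phi_{t_i}(\sigma v) = 4x_i\phi_x(v)$. Therefore $(4x_i - 2)(\Delta + 4x_i R) = 0$. Since $x_i \neq \frac{1}{2}, \frac{1}{4}$, it follows that $\Delta = 0$. That is,
\begin{equation}\label{peirce}
u(yz) = (uy)z + y(uz) \qquad \mbox{for all } y,z \in A_0(t_i).
\end{equation}

Pick $\alpha \in U$ with $\alpha_i = 1$ and compare coefficients of $e^\alpha$ in (\ref{peirce}). If $\supp(\alpha)$ contains distinct $j,l \neq i$, then $y = t_j$ and $z = t_l$ give $0 = \frac{1}{2}x_\alpha$. If $\gamma \in C^* \setminus \{\alpha^c\}$ is disjoint from $\alpha$, then $y = z = e^\gamma$ gives $0 = 2x_\alpha b_{\alpha,\gamma}b_{\alpha+\gamma,\gamma}$. Both are impossible, so $C$ is thin.
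\end{proof}

\subsection{$x_i = \frac{a}{2}$ for all $i \in I$}

Here Lemma \ref{pair} gives $\sigma t_i = \tau_i x$ for all $i \in I$. Put
\[
q = |I|, \qquad D = \la U \ra \subseteq C, \qquad H = \la \tau_i\tau_j : i,j \in I \ra \leq \hat{C},
\]
and let $O_0 = Hx$ and $O_1 = \{\tau_i x : i \in I\}$.

\begin{lemma}\label{orbit}
The orbit $\hat{C}x$ is the disjoint union of the $H$-orbits $O_0$ and $O_1$, each of which consists of $q$ orthogonal idempotents. Moreover, $q = 2^m$ for some $m \geq 0$, the code $D$ is a copy of $\RM(1,m)$ supported on $I$, and $|D| = 2q$.
\end{lemma}
\begin{proof}
The elements $\tau_i x = \sigma t_i$ of $O_1$ are distinct and orthogonal. Let $i,j,k \in I$ be distinct and put $z = \sigma\tau_i\tau_j\tau_k x \in Y$. Then
\[
z t_i = \sigma\big((\tau_i\tau_j\tau_k x)(\tau_i x)\big) = \sigma\tau_i\tau_j\big((\tau_k x)(\tau_j x)\big) = 0.
\]
For $l \notin I$, both $\sigma$ and $\hat{C}$ fix $t_l$, so $z t_l = 0$ too. By (\ref{minimal}), $z = t_h$ for some $h \in I$, and so $\tau_i\tau_j\tau_k x = \sigma t_h \in O_1$. This is also clear when $i,j,k$ are not distinct. Hence $O_1$ is an $H$-orbit and $O_0 = \tau_i O_1$. As $\sigma x = x \notin T$, we have $x \notin O_1$, so the two orbits are disjoint. Their union is $\hat{C}x$, because $\tau_l x = x$ for $l \notin I$.

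The stabiliser of $x$ in $\hat{C}$ is the annihilator of $D$. So the character group $\hat{D}$ acts regularly on $O_0 \cup O_1$ and $|D| = 2q$. The restrictions to $D$ of the $\tau_i$, $i \in I$, are the $q$ characters which take $x$ into $O_1$, and they form the complement of a subgroup of index two. That subgroup is the annihilator of a word $\omega \in D$. Thus the coordinates in $I$ run once through the linear forms on $D$ which take the value $1$ at $\omega$. These form an affine space, on which $D$ is the code of affine functions.
\end{proof}

Keep the word $\omega \in D$, whose support is $I$, and let $s_0$ and $s_1$ be the sums of $O_0$ and $O_1$. The only word of $U$ on which $H$ can be trivial is $\omega$. So averaging over $H$ gives
\[
s_0 = \tfrac{aq}{2}t_\omega + \nu e^\omega, \qquad s_1 = \tfrac{aq}{2}t_\omega - \nu e^\omega,
\]
where $\nu = q x_\omega$, and we set $\nu = 0$ if $\omega = \1$. We have $s_1 = \sigma t_\omega$. Also $\sigma s_0 = s_0$, since every element of $O_0$ other than $x$ lies in $A_0(x)$.

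\begin{lemma}\label{nunonzero}
If $\nu \neq 0$, then $a = -1$ and $C$ is thin.
\end{lemma}
\begin{proof}
Applying $\sigma$ to $s_0 + s_1 = aq\,t_\omega$ and subtracting gives $(1+aq)(s_1 - t_\omega) = 0$. Hence $aq = -1$. As $s_0$ is an idempotent, $\nu^2 c_{i,\omega} = -\frac{3}{4}$ for $i \in I$, and so the characteristic is not three.

Since $\omega \neq \1$ and $C$ has full support, $D \neq C$. For a coset $\gamma + D \neq D$, let $V$ be the span of the $e^\delta$ with $\delta \in (\gamma + D) \cap C^*$. This is an eigenspace for the stabiliser of $x$ in $\hat{C}$. So it is invariant under $\sigma$ and under multiplication by $x$, $t_\omega$ and $e^\omega$. The conjugate elements $t_\omega$ and $s_1 = -\frac{1}{2}t_\omega - \nu e^\omega$ have the same trace on $V$, while $e^\omega$ has trace zero. As the characteristic is not three, $t_\omega$ has trace zero on $V$. If $\1 \notin \gamma + D$, then each $i \in I$ lies in the support of $q$ of the words indexing $V$, and the trace is $aq^2 = -q \neq 0$. Therefore $C = D \cup (\1 + D)$.

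Now $V$ has basis $e^{\delta + \omega^c}$, for $\delta \in D \setminus \{\omega\}$. On these vectors $t_\omega$ acts as $0$ if $\delta = \0$, and as $-\frac{1}{2}$ otherwise. Since $s_1 e^{\omega^c} = 0$, the vector $\sigma e^{\omega^c} \in V$ is annihilated by $t_\omega$, so it is a multiple of $e^{\omega^c}$. By (\ref{tau}), the same holds for $x e^{\omega^c} \in V$. However,
\[
x e^{\omega^c} = \sum_{\alpha \in U \setminus \{\omega\}} x_\alpha b_{\alpha,\omega^c}\, e^{\alpha + \omega^c}.
\]
So $U = \{\omega\}$, $q = 1$ and $a = -1$. Then $C = \{\0, \omega, \omega^c, \1\}$ with $|\omega| = 1$, which is thin.
\end{proof}

\begin{lemma}\label{nuzero}
If $\nu = 0$, then $I = [n]$, $C = \RM(1,m)$ with $m \geq 1$, and $a = 2^{1-m}$.
\end{lemma}
\begin{proof}
The idempotent $\sigma t_\omega = \frac{aq}{2}t_\omega$ is non-zero, so $aq = 2$ and $\sigma$ fixes $t_\omega$. By Seress's Lemma, $x(t_\omega e^\gamma) = t_\omega(x e^\gamma)$ for all $\gamma \in C^*$. Fix $\alpha \in U$. Then $\alpha \neq \omega$, so $m \geq 1$ and $|\alpha| = q/2$. For $\gamma \neq \alpha, \alpha^c$, the coefficient of $e^{\alpha+\gamma}$ shows that $|\omega \cap \gamma| = |\omega \cap (\alpha+\gamma)|$ in $\F$. In other words, the function $f \colon C \to \F$ given by
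\[
f(\gamma) := |\alpha| - 2|\alpha \cap \gamma| = \sum_{i \in \supp(\alpha)} \tau_i(\gamma)
\]
vanishes outside $\{\0, \1, \alpha, \alpha^c\}$. As $f(\omega) = -q/2 \neq 0$ and $\supp(\omega)$ properly contains $\supp(\alpha)$, we must have $\omega = \1$.

It follows that $\chi f = f$ for each of the $|C|/4$ characters $\chi \in \hat{C}$ which are trivial on $\alpha$ and $\1$. The $\tau_i$ are distinct by Lemma \ref{orbit}, and distinct characters are linearly independent over $\F$. So these $\chi$ permute $\{\tau_i : i \in \supp(\alpha)\}$ freely. Hence $|C|/4 \leq q/2$, and $C = D$.
\end{proof}

\begin{lemma}\label{params}
If $\nu = 0$, then the elements $\tilde{e}^\alpha := q x_\alpha e^\alpha$, for $\alpha \in C^*$, are non-zero and multiply with constant parameters $(2^{1-m}, \frac{1}{2}, 1)$. Moreover, $x = \frac{1}{q}\big(t + \sum_{\alpha \in C^*} \tilde{e}^\alpha\big)$.
\end{lemma}
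\begin{proof}
The formula for $x$ holds because $\frac{a}{2} = \frac{1}{q}$. Setting $\tilde{e}^{\0} = t$ and $\tilde{e}^{\1} = 0$, we have $\tilde{e}^\alpha = \frac{1}{2}\sum_{\chi \in \hat{C}} \chi(\alpha)\,\chi x$ for all $\alpha \in C$. By Lemmas \ref{orbit} and \ref{nuzero}, $\hat{C}$ is the disjoint union of $H$ and $\{\tau_1, \dots, \tau_n\}$, and $x(\chi x) = 0$ for $1 \neq \chi \in H$. Applying $\sigma$ to $x t_i = \frac{1}{q}(t_i + x - \tau_i x)$ gives $x(\tau_i x) = \frac{1}{q}(x + \tau_i x - t_i)$. So for $\alpha, \beta \in C^*$,
\begin{align*}
4\tilde{e}^\alpha\tilde{e}^\beta &= \sum_\chi \chi(\alpha+\beta)\Big(\chi x + \frac{1}{q}\sum_i \tau_i(\beta)(\chi x + \chi\tau_i x - t_i)\Big)\\
&= 2\tilde{e}^{\alpha+\beta} + \frac{2}{q}\sum_i\big(\tau_i(\alpha) + \tau_i(\beta)\big)\tilde{e}^{\alpha+\beta} - 2\delta_{\alpha,\beta}(t - 2t_\alpha).
\end{align*}
The middle sum is zero, since $\alpha$ and $\beta$ have weight $n/2$. Thus $(\tilde{e}^\alpha)^2 = t_\alpha \neq 0$, and $\tilde{e}^\alpha\tilde{e}^\beta = \frac{1}{2}\tilde{e}^{\alpha+\beta}$ for $\alpha \neq \beta$.
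\end{proof}

For $m = 1$ and $m = 2$, the code $\RM(1,m)$ is thin and $a$ is $1$ and $\frac{1}{2}$, respectively. So Lemmas \ref{casehalf}--\ref{params} prove Theorem \ref{torus}.

\subsection{Recovering the code}

We first check that the Reed--Muller algebras really are exceptions.

\begin{proposition}\label{triality}
A Reed--Muller algebra $A$ on $\RM(1,m)$ has a group of automorphisms $2^{2m}{:}(S_3 \times \GL_m(2))$, under which $T$ has three images. These span $A$.
\end{proposition}
\begin{proof}
Take the parameters to be $(2^{1-m}, \frac{1}{2}, 1)$, so that $t$ is the identity of $A$. For each non-zero linear form $\ell$ on $\F_2^m$, put
\[
y_0^\ell = e^\ell + e^{\ell^c}, \qquad y_1^\ell = e^\ell - e^{\ell^c}, \qquad y_2^\ell = t_{\ell^c} - t_\ell = \sum_{v \in \F_2^m} (-1)^{\ell(v)} t_v.
\]
Together with $t$, these are a basis of $A$. Writing $y_i^0 = t$, Definition \ref{codealg} gives
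\[
y_i^\ell\, y_i^{\ell'} = y_i^{\ell+\ell'}, \qquad y_i^\ell\, y_j^{\ell'} = -\delta_{\ell,\ell'}\, y_k^\ell
\]
for $\ell, \ell' \neq 0$ and $\{i,j,k\} = \{0,1,2\}$. These rules are invariant under $S_3$ acting on the subscripts, under $\GL_m(2)$ acting on the superscripts, and under the maps $y_i^\ell \mapsto (-1)^{\ell(v_i)}y_i^\ell$, where $v_0, v_1, v_2 \in \F_2^m$ sum to zero. This gives the group. The images of $T$ are the three subspaces $\la y_i^\ell : \ell \ra$, where $\ell = 0$ is included.
\end{proof}

\begin{lemma}\label{monomial}
Let $g \colon A_C(\Lambda) \to A_{C'}(\Lambda')$ be an isomorphism which maps one standard torus onto the other. Then $a = a'$, and there are a permutation $\pi$ with $\pi C = C'$ and scalars $r_\alpha$ such that $g t_i = t_{\pi i}$ and $g e^\alpha = r_\alpha e^{\pi\alpha}$.
\end{lemma}
\begin{proof}
The map $g$ matches the primitive idempotents of the two tori, which defines $\pi$. Since $a$ is the only non-zero eigenvalue of $\ad_{t_i}$ on $A/T$, we have $a = a'$. By Lemma \ref{jordan}, $g\tau_i g^{-1} = \tau_{\pi i}$. So $g$ matches the common eigenspaces of these involutions, and the result follows.
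\end{proof}

\begin{proof}[Proof of Theorem \ref{mainrecover}]
Identify the two algebras, and let $T$ and $T'$ be their standard tori. Assume first that neither code is thin and that $A_C(\Lambda)$ is not a Reed--Muller algebra. By Theorem \ref{torus}, all automorphisms preserve $T$. So by Lemma \ref{normalise}, $T$ contains every Jordan axis, of whatever type. Hence it contains $T'$ and all its images. By Proposition \ref{triality}, $A_{C'}(\Lambda')$ is not a Reed--Muller algebra either. By symmetry $T = T'$, and Lemma \ref{monomial} applies. The only other possibility for codes which are not thin is that both algebras are Reed--Muller algebras. Then their dimension $3 \cdot 2^m - 2$ determines the code.

It remains to consider thin projective codes. The algebras of $\F_2^2$, $E_3$, $\F_2^3$ and $E_4$ have dimensions $4$, $6$, $9$ and $10$. Any other projective code has $n \geq 4$ and $|C^*| \geq 7$, so its algebra has dimension at least $11$.
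\end{proof}

\section{Automorphisms}\label{sec:auts}

We begin with the automorphisms which preserve $T$, since both remaining theorems rely on them.

\begin{lemma}\label{kernel}
The automorphisms of $A$ which fix $T$ pointwise are the elements of $\hat{C}$.
\end{lemma}
\begin{proof}
By Lemma \ref{monomial}, such an automorphism has the form $e^\alpha \mapsto r_\alpha e^\alpha$. By non-degeneracy, $r_\alpha^2 = 1$, and $r_\alpha r_\beta = r_{\alpha+\beta}$ for $\beta \neq \alpha, \alpha^c$. If $\1 \in C$, then $r_\alpha r_\beta = r_{\alpha+\beta} = r_{\alpha^c}r_{\beta^c}$ shows that $r_{\1} := r_\alpha r_{\alpha^c}$ does not depend on $\alpha$. With $r_{\0} := 1$, the map $r$ is a character of $C$.
\end{proof}

\subsection{Miyamoto groups}

In this subsection, $C = \la S \ra$ is projective and $A$ satisfies the Axis Hypothesis. Fix a grading of $\mathcal{F}$ by an abelian group $\Gamma$, and let $G$ be the Miyamoto group of $X$. Call the grading \emph{standard} if $G$ fixes $T$ pointwise. The gradings in cases (1b), (2) and (3) are standard, because $T$ lies in the sum of the first four parts in Table \ref{parts}.

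\begin{lemma}
If $|\alpha| > 2$ for $\alpha \in S$, then every grading is standard.
\end{lemma}
\begin{proof}
Let $g = \tau_e(\psi)$, where $e = e_{\alpha,\pm}$. It is a scalar on each part. For distinct $i,j,k \in \supp(\alpha)$, the equation $(t_i - t_j)(t_i + t_j - 2t_k) = t_i - t_j$ shows that the scalar on the $\lambda$-part is $1$. So $g$ fixes $t_i - t_j$ and its square $t_i + t_j$, and hence $t_i$. The other $t_l$ are idempotents in the $0$-part, so they are fixed too.
\end{proof}

\begin{theorem}\label{anygrading}
Suppose that the grading is standard. For each character $\psi$ of $\Gamma$, there is a unique alternating form $B_\psi \colon C \times C \to \F_2$ such that, for all $\alpha \in S$, the automorphism $\tau_{e_{\alpha,\pm}}(\psi)$ is the element $\beta \mapsto (-1)^{B_\psi(\alpha,\beta)}$ of $\hat{C}$. Moreover,
\[
G \cong C \Big/ \bigcap_\psi \Rad(B_\psi).
\]
\end{theorem}
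\begin{proof}
Let $e = e_{\alpha,\pm}$. By Lemma \ref{kernel}, $g = \tau_e(\psi)$ lies in $\hat{C}$. It fixes the idempotent $e$, and so it fixes $e^\alpha$. The $0$-part contains some $t_l$, so $g$ also fixes $e^{\alpha^c}$. If $p_\alpha(\beta) = p$, then $g$ multiplies $\theta_\beta^\pm e^\beta + e^{\alpha+\beta}$ by $\psi(\deg p^\pm)$, and $\theta_\beta^\pm \neq 0$. Therefore
\begin{equation}\label{values}
g(\beta) = \begin{cases}
1 & \mbox{if } \beta \in \{\0, \1, \alpha, \alpha^c\},\\
\psi(\deg p^+) = \psi(\deg p^-) & \mbox{if } p_\alpha(\beta) = p.
\end{cases}
\end{equation}
In particular, $g$ depends only on $\alpha$ and $\psi$. Write $g(\beta) = (-1)^{f_\alpha(\beta)}$, where $f_\alpha$ is a linear form on $C$.

Now let $\alpha, \beta \in S$. They have the same weight, so $p_\alpha(\beta) = p_\beta(\alpha)$ whenever $\beta \neq \alpha, \alpha^c$. By (\ref{values}),
\[
f_\alpha(\beta) = f_\beta(\alpha) \qquad \mbox{and} \qquad f_\alpha(\alpha) = 0.
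\]
Suppose that $\alpha_1, \dots, \alpha_s \in S$ sum to $\0$. For every $\beta \in S$,
\[
\sum_j f_{\alpha_j}(\beta) = \sum_j f_\beta(\alpha_j) = f_\beta(\0) = 0.
\]
Since $S$ spans $C$, we have $\sum_j f_{\alpha_j} = 0$. So $\alpha \mapsto f_\alpha$ extends linearly to $C$, which defines a bilinear form $B_\psi$. It is symmetric with zero diagonal on a spanning set, and hence alternating.

Finally, $G$ is the subgroup of $\hat{C}$ generated by the characters $(-1)^{B_\psi(\gamma,\,\cdot\,)}$, for all $\gamma \in C$ and all $\psi$. Their common kernel is $R = \bigcap_\psi \Rad(B_\psi)$, so $G$ is the character group of $C/R$.
\end{proof}

In particular, sending $\alpha \in S$ to its Miyamoto involution always extends to a homomorphism on $C$. This was proved for $|\alpha| = 2$ in \cite[Corollary 4.5]{CM20}, and the remark following it suggests that it may fail for other weights.

\begin{proof}[Proof of Theorem \ref{mainmiy}]
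Apply Theorem \ref{anygrading} with $\Gamma = \mathbb{Z}_2$, and let $B$ be the form given by the sign character. Then $G \cong C/\Rad(B)$, and $B \neq 0$ because some part is negative. An alternating form has even rank. This equals the rank of its Gram matrix on the spanning set $S$, which by (\ref{values}) is the matrix in the statement.

For the examples, take $\F = \mathbb{R}$ and $(a,b,c) = (1,1,1)$. Let $C$ be an even projective code, spanned by an orbit $S$ of $\Aut(C)$ whose words have weight greater than two and are not in $C^\perp$. The Axis Hypothesis holds, since $0 < \lambda < 1$ and the quadratic equations have positive discriminant. The even words in the restriction of $C$ to $\supp(\alpha)$ give a grading as in case (3). For this grading, $B$ is the dot product and $G \cong C/(C \cap C^\perp)$.

If $C = E_{k+1}$ with $k \geq 4$, and $S$ is the set of words of weight four, then $C \cap C^\perp = C \cap \la \1 \ra$ and $r = \lfloor k/2 \rfloor$. This gives every $r \geq 2$. For $r = 1$, let $C$ be the direct sum of $E_3$ and the $[7,3,4]$ simplex code, which is self-orthogonal, and let $S$ be the set of words of weight six.
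\end{proof}

\subsection{The full automorphism group}\label{sec:full}

We return to the Toral Hypothesis. Define $\Aut(C,\Lambda)$ to be the set of $\pi \in \Aut(C)$ for which there are $r_\alpha \in \F^\times$, $\alpha \in C^*$, satisfying
\[
r_\alpha r_\beta\, b_{\pi\alpha,\pi\beta} = r_{\alpha+\beta}\, b_{\alpha,\beta} \qquad \mbox{and} \qquad r_\alpha^2\, c_{\pi i,\pi\alpha} = c_{i,\alpha}
\]
for all $\beta \in C^* \setminus \{\alpha, \alpha^c\}$ and $i \in \supp(\alpha)$. These equations say precisely that $t_i \mapsto t_{\pi i}$, $e^\alpha \mapsto r_\alpha e^{\pi\alpha}$ is an automorphism.

\begin{proof}[Proof of Theorem \ref{mainaut}]
Let $N$ be the stabiliser of $T$ in $\Aut(A)$. By Lemmas \ref{monomial} and \ref{kernel}, $N$ is an extension of $\hat{C} \cong 2^k$ by $\Aut(C,\Lambda)$. If $A$ is not a Reed--Muller algebra, then $\Aut(A) = N$ by Theorem \ref{torus}.

Let $A$ be a Reed--Muller algebra with parameters $(2^{1-m}, \frac{1}{2}, 1)$, and put $q = 2^m$. As $C$ is not thin, Lemmas \ref{casehalf}--\ref{nuzero} show that the minimal value of $|I(x)|$ on $Y \setminus T$ is $n$. So every $x \in Y \setminus T$ has $I(x) = [n]$, and Lemma \ref{params} applies to each of them. Thus $x = \frac{1}{q}(t + \sum_\alpha \tilde{e}^\alpha)$, where $e^\alpha \mapsto \tilde{e}^\alpha$ defines an automorphism fixing $T$ pointwise. By Lemma \ref{kernel}, there are at most $|\hat{C}| = 2q$ such $x$. Hence $|Y| \leq 3q$.

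Call an image of $\{t_1, \dots, t_n\}$ under an automorphism a \emph{frame}. No element of $Y \setminus T$ is orthogonal to any $t_i$, so a frame containing some $t_i$ is the standard one. It follows that distinct frames are disjoint, and there are at most three. Therefore
\[
|\Aut(A)| \leq 3|N| = 3 \cdot 2^{m+1} \cdot 2^m\,|\GL_m(2)|,
\]
which is the order of the group in Proposition \ref{triality}.
\end{proof}

\begin{corollary}
Suppose that $C$ has dimension $k$ and is not thin, and that $A$ has constant non-zero parameters $(a,b,c)$. Then $\Aut(A) = 2^k{:}\Aut(C)$, unless $C = \RM(1,m)$, $a = 2^{1-m}$ and $c = 4b^2$.
\end{corollary}
\begin{proof}
Every $\pi \in \Aut(C)$ acts with all $r_\alpha = 1$, so the extension splits. Rescaling to $(a, \frac{1}{2}, 1)$ requires $r_\alpha^2 c = 1$ and $r_\alpha r_\beta b = \frac{1}{2}r_{\alpha+\beta}$, and squaring the second equation gives $c = 4b^2$. Conversely, if $c = 4b^2$, we may take $r_\alpha = \frac{1}{2b}$.
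\end{proof}

\subsection{Thin codes}

We finish by showing that no thin code can be removed from Theorem \ref{torus}.

\begin{proposition}\label{thinexamples}
For every thin code $C$, there is a real code algebra on $C$, with constant non-zero parameters, whose standard torus is moved by an automorphism. If the word $\alpha$ in the definition of thin has weight two, then the automorphism group can be taken to be infinite.
\end{proposition}
\begin{proof}
If $\supp(\alpha) = \{1\}$, then $C = \{\0, \alpha, \alpha^c, \1\}$ and $\la t_1, e^\alpha \ra$ is a direct summand of $A$. Take $a = -1$ and $c = -3$. The idempotents $t_1$ and $-\frac{1}{2}(t_1 \pm e^\alpha)$ sum to zero, and the product of any two is the third. So $S_3$ permutes them, acting by automorphisms.

If $\supp(\alpha) = \{1,2\}$, take $(a,b,c) = (\frac{1}{2}, \frac{1}{2}, 1)$. Identify $\la t_1, t_2, e^\alpha \ra$ with the Jordan algebra of symmetric $2 \times 2$ matrices, with $t_1, t_2$ the diagonal matrix units and $e^\alpha$ the sum of the other two. The remaining basis elements are the $t_l$ with $l > 2$, possibly $e^{\alpha^c}$, and at most two pairs $e^\beta, e^{\alpha+\beta}$ with $\beta_1 = 1$ and $\beta_2 = 0$. Regard each pair as the standard basis of a plane $\mathbb{R}^2$.

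A matrix $M$ multiplies $v \in \mathbb{R}^2$ to $\frac{1}{2}Mv$, and annihilates $e^{\alpha^c}$ and the $t_l$. Each $t_l$ is a scalar on each plane, and $e^{\alpha^c}$ sends $v$ to $\frac{1}{2}v$ in the other plane. The product of $v$ and $v'$ is $\frac{1}{2}(v v'^{\mathsf{T}} + v' v^{\mathsf{T}}) + (v,v')(t_\beta - t_1)$ if they lie in the same plane, and $\frac{1}{2}(v,v')e^{\alpha^c}$ otherwise. All these products are equivariant for $\mathrm{O}_2(\mathbb{R})$, acting trivially on $e^{\alpha^c}$ and the $t_l$. A general rotation moves $t_1$ out of $T$.
\end{proof}

\end{document}
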